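\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amssymb, amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\h}{\mathfrak{h}_{\mathbb{R}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Two-Spheres and the Picard Group of Moduli Spaces of Semistable $G$-Bundles on Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $\M$ be the moduli space of semistable principal $G$-bundles on a smooth connected complex projective curve $C$ of genus $g\geq 1$, where $G$ is a simple, simply-connected complex algebraic group. Each finite dimensional $G$-module $V$ has a Dynkin index $m_V$ and gives a theta bundle $\Theta_V$ on $\M$. Write $\theta^\vee=\sum_i a_i^\vee\alpha_i^\vee$ for the coroot of the highest root, expanded in the simple coroots, and let $m_G$ be the least common multiple of the $a_i^\vee$. The group $\Pic(\M)$ is infinite cyclic, by Drezet-Narasimhan [DN] for $SL(n)$ and by Kumar-Narasimhan [KN] in general. Its generator was found for the classical groups and $G_2$ in [KN], [LS], [BLS]. Boysal and Kumar [BK] then settled all cases: the generator is $\Theta_V$, for any $V$ with $m_V=m_G$. The purpose of this note is to give a short proof of their theorem, for all $G$ and all $g\geq 1$ (cf.\ Theorem 1.4 and Corollary 1.6).

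The argument of [BK], which is the only earlier proof for all $G$ known to us, compares different curves. Using the theorem of Narasimhan-Seshadri and Ramanathan, it shows that $c_1(\Theta_V)$ is independent of the complex structure and is compatible with lowering the genus. The second step goes through $SL(n)$ and $SL(2)$ and relies on [DN]. Genus one is then treated by combining Looijenga's theorem on weighted projective spaces [Lo] with the Verlinde formula. None of these ingredients is needed below, and the curve stays fixed.

Here is the idea. For each $i$ we write down a map $S^2\to \M$ on which $\Theta_V$ has degree $m_V/a_i^\vee$ (cf.\ Proposition 1.5). When $m_V=m_G$, these degrees have no common factor, so $\Theta_V$ is not a proper power, and hence it generates the cyclic group $\Pic(\M)$. The sphere consists of two parallelograms in the abelian variety of degree zero bundles for a maximal torus. The Weyl group identifies their boundaries, and the degree is the difference of their signed areas. Besides the cyclicity of $\Pic(\M)$, we use only the class of the theta divisor of a Jacobian and Dynkin's table of indices. Since [KN] assumes $g\geq 2$, we check cyclicity for $g=1$ in Section 3.

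Several ideas are borrowed. Families of decomposable bundles over the Jacobian serve to test divisibility in [BLS, \S\S3--4], and the $SL(2)$ case of Lemma 2.1 is computed in [BK, \S4]. The set of roots in Lemma 2.3 is that of Borel-de Siebenthal [BdS], and inverting $w-1$ for a Coxeter element $w$ is a device going back to Got\^o [Go]. Our choice of parallelograms was suggested by the commuting triples of Borel-Friedman-Morgan [BFM], whose Chern-Simons invariants have denominators dividing the $a_i^\vee$. For $g=1$, related topological results are due to Adem-G\'omez-Gritschacher [AGG]. They find $m_G$ as the degree, on $\pi_2$, of the map from commuting pairs in the compact form of $G$ to their conjugacy classes.

\section{The Main Theorem and its Proof}

We keep the notation of the Introduction. Fix a maximal torus $T\subset G$, with Weyl group $W$, simple coroots $\alpha_1^\vee,\ldots,\alpha_k^\vee$ and coroot lattice $Q^\vee$. Let $\langle\,,\rangle$ be the $W$-invariant inner product on $\h:=Q^\vee\otimes\R$ with $\langle\theta^\vee,\theta^\vee\rangle=2$. The $a_i^\vee$ are positive integers, and
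\[ m_G=\lcm(a_1^\vee,\ldots,a_k^\vee). \]

Our starting point is the following known result, which by itself does not identify a generator. For $g\geq 2$ it is [KN, Theorem 2.4]; for $g=1$ see Section 3.

\begin{theorem}\label{T:cyclic}
The group $\Pic(\M)$ of algebraic line bundles on $\M$ is cyclic.
\end{theorem}

\begin{definition}\label{D:theta}
For a variety $Z$ and a vector bundle $\mathcal F$ on $C\times Z$, put $\Det\mathcal F:=(\det R\pi_*\mathcal F)^{-1}$, where $\pi$ is the projection to $Z$. This line bundle commutes with base change and is multiplicative in short exact sequences.

Let $V$ be a $G$-module (always finite dimensional). The {\it theta bundle} $\Theta_V\in\Pic(\M)$ has the following defining property (cf.\ [KNR, \S3.8]). If $\mathcal E$ is a family of semistable $G$-bundles on $C$ parametrized by $Z$, with classifying morphism $f:Z\to\M$, then
\[ f^*\Theta_V\simeq \Det(\mathcal E\times_G V). \tag{1}\]
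The {\it Dynkin index} $m_V$ is defined by
\[ \tr_V(xy)=\sum_\mu \mu(x)\mu(y)=m_V\langle x,y\rangle \qquad (x,y\in\h), \tag{2}\]
where $\mu$ runs over the weights of $V$, repeated according to multiplicity.
\end{definition}

The next fact is read off from Dynkin's tables [D, Table 5]; see also [KN, Proposition 4.7] or [LS, \S2]. It is the only place where the classification enters.

\begin{proposition}\label{P:table}
Some fundamental representation $V(\omega_d)$ has Dynkin index $m_G$. In the numbering of {\rm [B]}, one may choose $\omega_d$ as follows.
\[ \begin{array}{lllr}
G & a_1^\vee,\ldots,a_k^\vee & \omega_d & m_G\\[2pt]
A_k\ (k\geq 1) & 1,\ldots,1 & \omega_1,\ \omega_k & 1\\
B_k\ (k\geq 3) & 1,2,\ldots,2,1 & \omega_1\ (\text{also } \omega_3 \text{ if } k=3) & 2\\
C_k\ (k\geq 2) & 1,\ldots,1 & \omega_1 & 1\\
D_k\ (k\geq 4) & 1,2,\ldots,2,1,1 & \omega_1\ (\text{also } \omega_3,\omega_4 \text{ if } k=4) & 2\\
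E_6 & 1,2,2,3,2,1 & \omega_1,\ \omega_6 & 6\\
E_7 & 2,2,3,4,3,2,1 & \omega_7 & 12\\
E_8 & 2,3,4,6,5,4,3,2 & \omega_8 & 60\\
F_4 & 2,3,2,1 & \omega_4 & 6\\
G_2 & 1,2 & \omega_1 & 2
\end{array} \]
\end{proposition}

The theorem below and its corollary together make up [BK, Theorems 1.3 and 2.4].

\begin{theorem}\label{T:main}
Let $g\geq 1$, and let $V_0$ be any $G$-module with $m_{V_0}=m_G$, for instance $V(\omega_d)$. Then $\Pic(\M)$ is freely generated by $\Theta_{V_0}$. In particular, it is generated by the theta bundles. Moreover, $\Theta_V\simeq\Theta_{V_0}^{\otimes m_V/m_G}$ for every $G$-module $V$.
\end{theorem}

A continuous map $S:S^2\to\M$ from the oriented two-sphere defines a homomorphism
\[ \deg_S:\Pic(\M)\to\Z,\qquad \mathfrak L\mapsto \langle c_1(\mathfrak L),S_*[S^2]\rangle. \]

\begin{proposition}\label{P:spheres}
For each $1\leq i\leq k$, there is a continuous map $S_i:S^2\to\M$ such that, for every $G$-module $V$,
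\[ \deg_{S_i}\Theta_V=m_V/a_i^\vee. \]
\end{proposition}

This proposition is proved in Section 2.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:cyclic}, we can write $\Theta_{V_0}\simeq\mathfrak L^{\otimes n}$ for a generator $\mathfrak L$ of $\Pic(\M)$. Proposition~\ref{P:spheres} gives
\[ n\cdot\deg_{S_i}\mathfrak L=m_G/a_i^\vee\qquad (1\leq i\leq k). \]
Since $m_G$ is the least common multiple of the $a_i^\vee$, the integers on the right have greatest common divisor $1$. Hence $n=\pm1$, and $\Theta_{V_0}$ is a generator. It has infinite order because $\deg_{S_1}\Theta_{V_0}\neq 0$. Finally, if $\Theta_V\simeq\Theta_{V_0}^{\otimes r}$, then applying $\deg_{S_1}$ gives $m_V=r\,m_G$.
\end{proof}

Let $X$ be the infinite Grassmannian of $G$, and let $\mathfrak L_{\chi_0}$ be the positive generator of $\Pic(X)\simeq\Z$. The homomorphism $\beta:\Pic(\M)\to\Pic(X)$ of [KN] sends $\Theta_V$ to $\mathfrak L_{\chi_0}^{\otimes m_V}$ (cf.\ [KNR, Theorem 5.4]). By Theorem~\ref{T:main}, for any $g\geq 1$ there is exactly one homomorphism with this property, and we obtain the following.

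\begin{corollary}
The map $\beta$ is an isomorphism onto the subgroup generated by $\mathfrak L_{\chi_0}^{\otimes m_G}$.
\end{corollary}

\section{Proof of Proposition~\ref{P:spheres}}

Let $J$ be the Jacobian of $C$. As a real torus, $J=H_\R/H$, where $H=H_1(J,\Z)\simeq\Z^{2g}$ and $H_\R=H\otimes\R$. We identify alternating forms on the universal cover of a real torus with translation invariant $2$-forms on the torus.

Fix $x_o\in C$, and let $\mathcal P$ be the Poincar\'e bundle on $C\times J$ which is trivial on $x_o\times J$. We use the classical fact that {\it $c_1(\Det\mathcal P)$ is represented by a unimodular alternating form $\eta$ on $H$} (cf.\ [ACGH, Chap.\ I and Chap.\ VIII, \S2]). Indeed, by the normalization of $\mathcal P$, twisting it by $\mathcal O(x_o)$ does not change $\Det\mathcal P$. After $g-1$ such twists, the determinant bundle is the line bundle of the theta divisor, which is a principal polarization. Since $g\geq1$, we may fix
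\[ \gamma,\delta\in H\quad\text{with}\quad \eta(\gamma,\delta)=1. \]

Consider the abelian variety
\[ A:=J\otimes_\Z Q^\vee=U/\Lambda,\qquad U:=H_\R\otimes_\R\h,\quad \Lambda:=H\otimes_\Z Q^\vee, \]
and let $p:U\to A$ be the projection. The group $W$ acts on $U$, $\Lambda$ and $A$ through the second factor. It preserves the alternating form $\Omega$ on $U$ given by
\[ \Omega(\xi\otimes x,\ \xi'\otimes y)=\eta(\xi,\xi')\,\langle x,y\rangle. \]

\begin{lemma}\label{L:torus}
There is a $W$-invariant morphism $f:A\to\M$ such that, for every $G$-module $V$, the class $f^*c_1(\Theta_V)$ is represented by $m_V\Omega$.
\end{lemma}

\begin{proof}
Since $G$ is simply-connected, the simple coroots identify $T$ with $(\mathbb C^*)^k$, and they identify $A$ with $J^k$. The pullbacks $\mathcal P_1,\ldots,\mathcal P_k$ of $\mathcal P$ by the $k$ projections therefore define a $T$-bundle on $C\times A$. Let $\mathcal E$ be the induced $G$-bundle.

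Each member $E$ of the family $\mathcal E$ is semistable. Indeed, $\operatorname{ad}E$ is a direct sum of line bundles of degree $0$, so the subbundle $\operatorname{ad}E_P$ has degree $\leq 0$ for every parabolic reduction $E_P$. Let $f:A\to\M$ be the classifying morphism. Each $w\in W$ acts on $T$ by an inner automorphism of $G$, so a $T$-bundle and its transform by $w$ induce isomorphic $G$-bundles. Thus $f\circ w=f$.

A weight $\mu:Q^\vee\to\Z$ induces a homomorphism $\mu_J:A\to J$, which lifts to the linear map $\xi\otimes x\mapsto\mu(x)\xi$. The line bundle on $C\times A$ associated to $\mu$ is $\bigotimes_j\mathcal P_j^{\otimes\mu(\alpha_j^\vee)}$. It is isomorphic to $(1\times\mu_J)^*\mathcal P$ by the seesaw principle, since the two agree on each fibre over $A$ and both are trivial on $x_o\times A$. Decomposing $V$ into weight spaces and using (1) of Definition~\ref{D:theta}, we get
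\[ f^*\Theta_V\simeq\bigotimes_\mu\mu_J^*\Det\mathcal P. \]
The Chern class of the right side is represented by $\sum_\mu\mu_J^*\eta$. The value of this form on $(\xi\otimes x,\xi'\otimes y)$ is $\eta(\xi,\xi')\sum_\mu\mu(x)\mu(y)$, so it equals $m_V\Omega$ by (2) of Definition~\ref{D:theta}.
\end{proof}

The next lemma is the main step. It produces cycles in $\M$ out of chains in $A$ which need not be closed.

\begin{lemma}\label{L:squares}
Let $w\in W$ and $u,v\in U$ be such that $wu-u$ and $wv-v$ lie in $\Lambda$. Then there is a continuous map $S:S^2\to\M$ such that, for every $G$-module $V$,
\[ \deg_S\Theta_V=m_V\,\Omega(u,\,wv-v). \]
\end{lemma}

\begin{proof}
Define two squares $\sigma_0,\sigma_1:[0,1]^2\to A$ by
\[ \sigma_0(s,t)=p(su+tv),\qquad \sigma_1(s,t)=p(su+t\,wv). \]
As $p(wv)=p(v)$ and $p(wu)=p(u)$, we have
\[ \sigma_1=\sigma_0\ \text{ on the edges } t=0,1,\qquad
   \sigma_1=w\circ\sigma_0\ \text{ on the edges } s=0,1. \tag{1}\]
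Hence $f\circ\sigma_1$ and $f\circ\sigma_0$ agree on the whole boundary. They define a map $S$ to $\M$ from two copies of the square glued along their boundaries, that is, from $S^2$. We orient the sphere so that $S_*[S^2]$ is the class of the cycle $f\circ\sigma_1-f\circ\sigma_0$.

By (1), each parametrized edge of $\sigma_1$ is a $W$-translate of the corresponding edge of $\sigma_0$. Therefore the chain
\[ z:=\sum_{w'\in W}(w'\circ\sigma_1-w'\circ\sigma_0) \]
is a cycle in $A$. Since $f$ is $W$-invariant, $f_*[z]=|W|\cdot S_*[S^2]$. By Lemma~\ref{L:torus} and the $W$-invariance of $\Omega$,
\[ \deg_S\Theta_V=\frac{m_V}{|W|}\int_z\Omega
 =m_V\Bigl(\int_{\sigma_1}\Omega-\int_{\sigma_0}\Omega\Bigr)
 =m_V\bigl(\Omega(u,wv)-\Omega(u,v)\bigr). \qedhere\]
\end{proof}

It remains to choose $w$, $u$ and $v$. Let $s_j$ and $s_\theta$ be the reflections of $\h$ in the hyperplanes orthogonal to $\alpha_j^\vee$ and $\theta^\vee$.

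\begin{lemma}\label{L:roots}
Fix $1\leq i\leq k$, and put $w:=s_\theta\prod_{j\neq i}s_j$, the product being taken in any order. Define $x\in\h$ by $\langle x,\alpha_i^\vee\rangle=1/a_i^\vee$ and $\langle x,\alpha_j^\vee\rangle=0$ for $j\neq i$. Then:

{\rm (a)} $wx-x=-\theta^\vee$;

{\rm (b)} $w-1$ is invertible on $\h$.
\end{lemma}

\begin{proof}
(a) The $s_j$ with $j\neq i$ fix $x$. Since $\langle x,\theta^\vee\rangle=1$ and $\langle\theta^\vee,\theta^\vee\rangle=2$, we have $s_\theta x=x-\theta^\vee$.

(b) As $a_i^\vee\neq0$, the vectors $\theta^\vee$ and $\alpha_j^\vee$ $(j\neq i)$ form a basis of $\h$. So $w=r_1\cdots r_k$, where $r_l$ is the reflection along $e_l$ for a basis $e_1,\ldots,e_k$. Suppose that $wy=y$. Then $r_1y-y=r_2\cdots r_ky-y$. The left side is a multiple of $e_1$ and the right side lies in the span of $e_2,\ldots,e_k$, so both vanish. Repeating the argument, we find that every $r_l$ fixes $y$. Thus $y$ is orthogonal to a basis, and $y=0$.
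\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:spheres}]
Take $w$ and $x$ as in Lemma~\ref{L:roots}, and put
\[ u:=\gamma\otimes x,\qquad v:=\delta\otimes(w-1)^{-1}\alpha_i^\vee. \]
Then $wu-u=-\gamma\otimes\theta^\vee$ and $wv-v=\delta\otimes\alpha_i^\vee$ lie in $\Lambda$. Lemma~\ref{L:squares} provides a sphere $S_i$ with
\[ \deg_{S_i}\Theta_V=m_V\,\eta(\gamma,\delta)\,\langle x,\alpha_i^\vee\rangle=m_V/a_i^\vee. \qedhere\]
\end{proof}

For $G=SL(2)$ and $g=1$ we have $w=-1$, and $S_1$ is the familiar picture of $J/\{\pm1\}$ as a pillowcase sewn from two squares.

\section{Proof of Theorem~\ref{T:cyclic} in Genus One}

Let $g=1$. By Laszlo [La, Theorem 4.16] and Friedman-Morgan-Witten [FMW, \S2], the variety $\M$ is isomorphic to $A/W$. Theorem~\ref{T:cyclic} could now be deduced from Looijenga's theorem, as in [BK], but a direct argument suffices.

First, $H^1(\M,\mathcal O)=H^1(A,\mathcal O)^W=0$, since $W$ has no nonzero invariants in $\h$. By GAGA and the exponential sequence, $\Pic(\M)$ embeds in $H^2(\M,\Z)$. It is therefore enough to show that this finitely generated group has rank one and no torsion.

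The space $H^2(\M,\R)=H^2(A,\R)^W$ consists of the $W$-invariant alternating forms on $U=H_\R\otimes\h$. Every $W$-invariant bilinear form on $\h$ is a multiple of $\langle\,,\rangle$. Hence these forms are the products of $\langle\,,\rangle$ with alternating forms on the plane $H_\R$, and the rank is one.

Finally, $\M=U/\Gamma$ with $\Gamma=\Lambda\rtimes W$. By Armstrong's theorem [Ar], the quotient of a Euclidean space by a properly discontinuous group is simply-connected if the group is generated by elements having fixed points. Take $w$ as in Lemma~\ref{L:roots}. The group $\Gamma$ is generated by $W$, which fixes $0$, and by the maps $u\mapsto wu+\lambda$ $(\lambda\in\Lambda)$, which have fixed points because $w-1$ is invertible. So $\M$ is simply-connected, and $H^2(\M,\Z)$ is torsion free by the universal coefficient theorem. \qed

\end{document}
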